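\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\walk}[1]{\xrightarrow{#1}}

\title{A Short Proof of the Classification of Submaximal Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bodirsky and Starke determined the finite digraphs that lie immediately below the single edge $P_2$ in the primitive positive constructability order: they are the transitive tournament $T_3$ and the directed cycles of prime length, and every finite digraph that cannot be constructed from $P_2$ constructs one of them. We prove this theorem directly from the definitions. If the digraph has a directed cycle, then rotating its shortest cycles yields a cycle of prime length. If it has none, then a shortest walk that climbs higher than every directed path yields $T_3$. The proof needs no cores, no constants, and no structure theory of Maltsev digraphs.
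\end{abstract}

\section{Introduction}
A \emph{digraph} $G=(V,E)$ consists of a non-empty set $V$ and a relation $E\subseteq V^2$; it is finite unless we say otherwise. A \emph{homomorphism} between digraphs is an edge-preserving map between their vertex sets, and digraphs with homomorphisms in both directions are \emph{homomorphically equivalent}.

The \emph{primitive positive (pp) constructions} of Barto, Opr\v{s}al, and Pinsker~\cite{BOP} give a coarser way of comparing digraphs. If $G$ pp constructs $H$, in symbols $G\leq H$, then deciding whether a given digraph has a homomorphism to $H$ reduces to the same problem for $G$. The relation $\leq$ is reflexive and transitive~\cite[Corollary~3.10]{BOP}, so it induces a poset. Near the top of this poset one finds the following digraphs:
\begin{itemize}
\item the directed paths $P_k$, with vertices $0,\dots,k-1$ and edges $(i,i+1)$ for $i<k-1$;
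\item the directed cycles $C_k$, with vertex set $\Z_k$ and edges $(i,i+1)$ for $i\in\Z_k$;
\item the transitive tournament $T_3$, with vertices $0,1,2$ and edges $(i,j)$ for $i<j$.
\end{itemize}
Bodirsky and Starke~\cite{BS} showed that $P_1$ is the greatest element, that $P_2$ is its only lower cover, and that the lower covers of $P_2$, called \emph{submaximal}, are $T_3$ and the cycles $C_p$ with $p$ prime. They also showed that every digraph $G$ with $P_2\not\leq G$ lies below a submaximal one.

In this article we give a short, self-contained proof of their main theorem (Theorem~\ref{thm:main}). The original proof distinguishes cases according to the polymorphisms of $G$. We ask instead whether $G$ has a directed cycle.
\begin{itemize}
\item If the shortest directed cycles of $G$ have length $\ell$, then $\Z_\ell$ acts freely on them by rotation. This gives $G\leq C_p$ for each prime divisor $p$ of $\ell$.
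\item If $G$ has no directed cycle, then it is homomorphically equivalent to a directed path, or it has a walk with a zigzag that cannot be straightened. Such a walk gives $G\leq T_3$.
\end{itemize}
The only result that we use without proof is the transitivity of $\leq$, which the statement of the theorem already presupposes.

\subsection*{Related work}
The proof in~\cite{BS} imports four results.\footnote{References to~\cite{BS} are to the preprint of March 2021.}
\begin{enumerate}
\item Totally rectangular digraphs have a Maltsev polymorphism~\cite{CEJN}.
\item Each such digraph is homomorphically equivalent to a directed path or to a disjoint union of directed cycles~\cite{CEJN}.
\item A digraph with no cyclic polymorphism of prime arity $p$ pp constructs $C_p$~\cite{BSV}.
\item A core pp constructs its expansion by constants~\cite{BOP}.
\end{enumerate}
Vucaj and Zhuk~\cite[Theorems~2.13 and~2.14]{VZ} later gave short proofs of the third result and of its analogue for Maltsev polymorphisms. These use free structures and the Galois connection between operations and relations, and the latter also uses the fourth result. Meyer and Starke~\cite{MS} determined the lower covers of $P_2$ among all finite structures, by a much longer argument involving finite simple groups. Our proof does without the first, third, and fourth result. Of the second, only a form of the acyclic case remains, and we prove it in full (Lemma~\ref{lem:zigzag}).

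Several ingredients are borrowed. The polymorphisms in Lemma~\ref{lem:antichain} and the construction in Lemma~\ref{lem:paths} are those used in~\cite{BS}. The formula in Lemma~\ref{lem:T3} is that of~\cite[Lemma~5.3]{BS}, with its two constants replaced by definable sets. In Lemma~\ref{lem:zigzag}, the height function is classical~\cite{HN}, and shortening a walk at a shortest directed segment is a known device for totally rectangular digraphs (see~\cite{CEJN,Notes}). The zigzags there are close to the unfoldings of~\cite{Datalog}. Rotation serves as an edge relation in~\cite{BSV,VZ}, where it acts on polymorphisms, and rotation-invariant relations are a standard tool in the study of cyclic terms~\cite{BK}. The simplification comes from two observations: one can rotate the shortest cycles of $G$ itself, and the two ends of a minimal walk can do the work of the constants.

\section{Walks}
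A \emph{word} is a finite, possibly empty, sequence of the letters $+$ and $-$. Its \emph{net length} is the number of letters $+$ minus the number of letters $-$. A \emph{walk of type} $w=w_1\cdots w_m$ in a digraph $G=(V,E)$ is a sequence of vertices $v_0,\dots,v_m$ such that $(v_{i-1},v_i)\in E$ whenever $w_i$ is $+$, and $(v_i,v_{i-1})\in E$ whenever $w_i$ is $-$. The length and the net length of the walk are those of $w$. The walk is \emph{directed} if all letters of $w$ are $+$. We call $G$ \emph{acyclic} if it has no closed directed walk of positive length.

We write $x\walk{w}y$ if there is a walk of type $w$ from $x$ to $y$, and we say that $w$ \emph{occurs} in $G$ if this holds for some $x,y\in V$. The word $\bar w$ is obtained by reading $w$ backwards and changing every sign, so that $x\walk{\bar w}y$ is equivalent to $y\walk{w}x$.

\begin{lemma}\label{lem:zigzag}
Let $G$ be an acyclic digraph. Then $G$ is homomorphically equivalent to a directed path, or there are words $s,r,t$ such that $s\,r\bar rr\,t$ occurs in $G$ and $srt$ does not.
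\end{lemma}
\begin{proof}
Since $G$ is finite and acyclic, it has a longest directed walk, say of length $n$. This walk is a homomorphism from $P_{n+1}$ to $G$.

Suppose first that no walk has net length greater than $n$. Let $h(x)\in\{0,\dots,n\}$ be the greatest net length of a walk that ends in $x$. An edge $(x,y)$ can be appended forwards to a walk ending in $x$, and backwards to a walk ending in $y$. Hence $h(y)\geq h(x)+1$ and $h(x)\geq h(y)-1$, so $h$ is a homomorphism from $G$ to $P_{n+1}$.

Otherwise, let $w$ be a shortest word of net length greater than $n$ that occurs in $G$. Every non-empty prefix or suffix of $w$ has positive net length, or else we could delete it. Thus $w$ begins and ends with $+$. It also contains $-$, by the choice of $n$. Split $w$ into \emph{runs}, that is, maximal blocks of equal letters. The first two runs form a prefix, so the first run is longer than the second. Likewise, the last run is longer than the one before it. A shortest run of $w$ therefore has a neighbouring run on each side. Write this shortest run as $\bar r$. Its neighbours have the opposite sign and are at least as long, so $w=s\,r\bar rr\,t$ for some words $s$ and $t$. The word $srt$ is shorter than $w$ and has the same net length. Hence it does not occur in $G$.
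\end{proof}

\begin{example}
For $G=T_3$ we have $n=2$. The walk $0,1,2,0,1,2$ has type ${+}{+}{-}{+}{+}$, while ${+}{+}{+}$ does not occur. Here each of $s$, $r$, and $t$ is the one-letter word $+$.
\end{example}

\section{The pp construction poset}
A formula is \emph{primitive positive} if it is built from atoms $E(x,y)$, $x=y$, and $\bot$ (false) by conjunction and existential quantification. For each word $w$, the relation $x\walk{w}y$ is defined by such a formula; for the empty word it is $x=y$.

\begin{definition}
Let $G=(V,E)$ be a digraph and $d\geq1$. A primitive positive formula $\phi(x,y)$ in two $d$-tuples of variables defines a digraph on $V^d$, whose edges are the pairs that satisfy $\phi$ in $G$. This digraph is a \emph{pp power} of $G$ of \emph{dimension} $d$. We write $G\leq H$ if some pp power of $G$ is homomorphically equivalent to $H$.
\end{definition}

As usual, $G\equiv H$ stands for $G\leq H\leq G$, and $G<H$ stands for $G\leq H\not\leq G$. A digraph $G$ is \emph{submaximal} if $G<P_2$ and no digraph $H$ satisfies $G<H<P_2$.

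\begin{lemma}\label{lem:top}
If $G$ has a loop or has no edge, then $H\leq G$ for all digraphs $H$, and hence $G\equiv P_1$. Every other digraph $G$ satisfies $G\leq P_2$.
\end{lemma}
\begin{proof}
For the first claim, use the pp power of $H$ defined by $x=y$ if $G$ has a loop, and the one defined by $\bot$ if $G$ has no edge. For the second, use the pp power of $G$ defined by $x_1=x_2\wedge E(y_1,y_2)$. It has an edge, and all its edges lead from the diagonal of $V^2$ to the complement of the diagonal. So it is homomorphically equivalent to $P_2$.
\end{proof}

Put $\Sub\coloneqq\{T_3\}\cup\{C_p\mid p\text{ prime}\}$. The next two sections prove the following theorem.

\begin{theorem}[Bodirsky and Starke~{\cite[Theorem~3.5]{BS}}]\label{thm:main}
Up to $\equiv$, the submaximal digraphs are exactly the members of $\Sub$. Moreover, every digraph $G$ with $P_2\not\leq G$ satisfies $G\leq Y$ for some $Y\in\Sub$.
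\end{theorem}

\section{Submaximal digraphs and directed paths}
An operation $f\colon V^k\to V$ is a \emph{polymorphism} of $G=(V,E)$ if, for all edges $(x_1,y_1),\dots,(x_k,y_k)$, the pair $(f(x_1,\dots,x_k),f(y_1,\dots,y_k))$ is again an edge. Acting coordinatewise, $f$ is then a polymorphism of every pp power of $G$. To see this, apply $f$ to $k$ satisfying assignments of the defining formula, including the values of the quantified variables.

\begin{lemma}\label{lem:antichain}
If $X,Y\in\Sub$ are distinct, then $X\not\leq Y$.
\end{lemma}
\begin{proof}
Let $H$ be a pp power of $X$, and let $i\mapsto v_i$ be a homomorphism from $Y$ to $H$. We show that $H$ has a loop, and therefore no homomorphism to $Y$.

If $Y=T_3$, then $X$ is a cycle $C_q$ and has the polymorphism $x-y+z$. It sends the edges $(v_1,v_2)$, $(v_0,v_2)$, $(v_0,v_1)$ to the loop $(v_1,v_1)$.

If $Y=C_p$, then $X$ has a $p$-ary polymorphism that does not depend on the order of its arguments: take $\max(x_1,\dots,x_p)$ if $X=T_3$, and $p^{-1}(x_1+\dots+x_p)$ in $\Z_q$ if $X=C_q$. It sends the $p$ edges $(v_i,v_{i+1})$, $i\in\Z_p$, to a loop.
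\end{proof}

\begin{lemma}\label{lem:paths}
We have $P_2\leq P_{n+1}$ for every $n\geq0$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:top} covers $n=0$. For $n\geq1$, the formula
\[E(x_n,y_1)\wedge\bigwedge_{1\leq i<n}y_{i+1}=x_i\]
defines a pp power of $P_2$ whose edges lead from $z0$ to $1z$, for $z\in\{0,1\}^{n-1}$. Counting ones is a homomorphism from this digraph to $P_{n+1}$, and $i\mapsto1^i0^{n-i}$ is a homomorphism in the other direction.
\end{proof}

\section{Proof of the main result}
We give one construction for digraphs with a directed cycle and one for the zigzags of Lemma~\ref{lem:zigzag}.

\begin{lemma}\label{lem:cycle}
Suppose that $G$ is not acyclic, and let $\ell$ be the least positive length of a closed directed walk in $G$. Then $G\leq C_m$ for every positive divisor $m$ of $\ell$.
\end{lemma}
\begin{proof}
Index the coordinates of $V^\ell$ by $\Z_\ell$, and let $H$ be the pp power of $G$ defined by
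\[\bigwedge_{i\in\Z_\ell}E(x_i,x_{i+1})\;\wedge\;\bigwedge_{i\in\Z_\ell}y_i=x_{i+\ell/m}.\]
Let $W$ be the set of tuples that satisfy the first conjunction. It is non-empty and closed under rotation, and the edges of $H$ join each $x\in W$ to its rotation by $\ell/m$ places. The entries of any $x\in W$ are pairwise distinct, since a repetition would give a shorter closed directed walk. So $x$ first returns to itself after exactly $m$ such rotations. Thus $H$ consists of one or more disjoint copies of $C_m$ and possibly some isolated vertices, and it is homomorphically equivalent to $C_m$.
\end{proof}

\begin{lemma}\label{lem:T3}
If $s\,r\bar rr\,t$ occurs in $G$ and $srt$ does not, then $G\leq T_3$.
\end{lemma}
\begin{proof}
The sets
\[A\coloneqq\{x\mid\exists z\;z\walk{s}x\}\qquad\text{and}\qquad D\coloneqq\{x\mid\exists z\;x\walk{t}z\}\]
are defined by primitive positive formulas. Since $srt$ does not occur, no walk of type $r$ leads from $A$ to $D$. Let $H$ be the pp power of $G$ of dimension two defined by
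\[x_1\walk{r}y_2\;\wedge\;x_2\in D\;\wedge\;y_1\in A.\]
A walk of type $s\,r\bar rr\,t$ provides vertices $a,b,c,d$ with $a\in A$, $d\in D$, $a\walk{r}b$, $c\walk{r}b$, and $c\walk{r}d$. Hence $0\mapsto(c,d)$, $1\mapsto(a,d)$, $2\mapsto(a,b)$ is a homomorphism from $T_3$ to $H$; see Figure~\ref{fig:zigzag}. For the other direction, put
\[g(x_1,x_2)\coloneqq\begin{cases}
0&\text{if }x_1\notin A,\\
1&\text{if }x_1\in A\text{ and }x_2\in D,\\
2&\text{if }x_1\in A\text{ and }x_2\notin D.
\end{cases}\]
Let $(x,y)$ be an edge of $H$. Then $g(x)\leq1$ because $x_2\in D$, and $g(y)\geq1$ because $y_1\in A$. If both values were $1$, a walk of type $r$ would lead from $x_1\in A$ to $y_2\in D$. So $g(x)<g(y)$, and $g$ is a homomorphism from $H$ to $T_3$.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth]
\node (o) at (-1.3,0) {$\bullet$};
\node (a) at (0,0) {$a$};
\node (b) at (0.9,1.5) {$b$};
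\node (c) at (1.8,0) {$c$};
\node (d) at (2.7,1.5) {$d$};
\node (e) at (4,1.5) {$\bullet$};
\path[->] (o) edge node[above] {$s$} (a)
 (a) edge node[left] {$r$} (b)
 (c) edge node[left] {$r$} (b)
 (c) edge node[right] {$r$} (d)
 (d) edge node[above] {$t$} (e);
\node (v0) at (6,0) {$(c,d)$};
\node (v1) at (7.3,1.5) {$(a,d)$};
\node (v2) at (8.6,0) {$(a,b)$};
\path[->] (v0) edge (v1) (v1) edge (v2) (v0) edge (v2);
\end{tikzpicture}
\caption{A walk of type $s\,r\bar rr\,t$ in $G$, and the resulting copy of $T_3$ in $H$.}
\label{fig:zigzag}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $P_2\not\leq G$. By Lemmas~\ref{lem:top} and~\ref{lem:paths}, $G$ has no loop and is not homomorphically equivalent to a directed path. If $G$ is acyclic, then $G\leq T_3$ by Lemmas~\ref{lem:zigzag} and~\ref{lem:T3}. Otherwise the number $\ell$ in Lemma~\ref{lem:cycle} is at least $2$, and $G\leq C_p$ for any prime divisor $p$ of $\ell$. This proves the second statement.

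Now let $X\in\Sub$. Lemma~\ref{lem:top} places all members of $\Sub$ below $P_2$. If $P_2\leq X$, then they would all be below $X$, contrary to Lemma~\ref{lem:antichain}. So $X<P_2$. If $X\leq G<P_2$, then $X\leq G\leq Y$ for some $Y\in\Sub$; Lemma~\ref{lem:antichain} gives $Y=X$, and so $G\equiv X$. Hence $X$ is submaximal. Conversely, a submaximal digraph $G$ satisfies $G\leq Y<P_2$ for some $Y\in\Sub$, and therefore $G\equiv Y$.
\end{proof}

The algebraic criterion from which the theorem is derived in~\cite[Theorem~4.5]{BS} now follows as a consequence.

\begin{corollary}\label{cor:algebra}
Suppose that $G$ has a polymorphism $f$ satisfying $f(x,y,y)=f(x,x,x)=f(y,y,x)$ and, for every prime $p$, a polymorphism $f_p$ satisfying $f_p(x_1,\dots,x_p)=f_p(x_2,\dots,x_p,x_1)$. Then $P_2\leq G$.
\end{corollary}
\begin{proof}
These identities suffice to produce the loops in the proof of Lemma~\ref{lem:antichain}. So $G$ is below no member of $\Sub$, and Theorem~\ref{thm:main} applies.
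\end{proof}

\begin{remark}
By Lemma~\ref{lem:top}, $P_2\leq G$ implies $G\equiv P_1$ or $G\equiv P_2$. So every digraph outside these two classes lies below a submaximal digraph.
\end{remark}

\begin{remark}
Finiteness was needed only for the existence of $n$ in Lemma~\ref{lem:zigzag}. The second statement of Theorem~\ref{thm:main} therefore also holds for infinite digraphs that have a directed cycle or whose directed walks have bounded length. It fails for $\Z$ with the edges $(i,i+1)$. That digraph is not homomorphically equivalent to a finite one, so $P_2$ does not pp construct it. Its polymorphisms $x-y+z$ and $\max$ show, as in Lemma~\ref{lem:antichain}, that it is below no member of $\Sub$.
\end{remark}

\section{Concluding remarks}
The constructions above are explicit and small. A digraph $G=(V,E)$ with $P_2\not\leq G$ yields $T_3$ in dimension two, or a cycle of prime length in dimension at most $|V|$, by a formula without constants. For comparison, the free structure that yields $C_p$ in~\cite{VZ} has dimension $|V|^p$.

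The proof is short because it finds just one submaximal digraph above $G$, which is all that the theorem requires. To determine all of them, one still uses the criteria in terms of polymorphisms from~\cite{BS,BSV}. The argument is also specific to digraphs, as it must be, since $P_2$ has further lower covers among arbitrary finite structures~\cite{MS}.

\begin{thebibliography}{10}

\bibitem{BOP}
Libor Barto, Jakub Opr\v{s}al, and Michael Pinsker.
\newblock The wonderland of reflections.
\newblock {\em Israel Journal of Mathematics}, 223(1):363--398, 2018.

\bibitem{BS}
Manuel Bodirsky and Florian Starke.
\newblock Maximal digraphs with respect to primitive positive constructability.
\newblock {\em Combinatorica}, 42(6):997--1010, 2022.
\newblock Preprint arXiv:2103.08625.

\bibitem{CEJN}
Catarina Carvalho, L\'aszl\'o Egri, Marcel Jackson, and Todd Niven.
\newblock On Maltsev digraphs.
\newblock {\em Electronic Journal of Combinatorics}, 22(1):P1.47, 2015.

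\bibitem{BSV}
Manuel Bodirsky, Florian Starke, and Albert Vucaj.
\newblock Smooth digraphs modulo primitive positive constructability and cyclic loop conditions.
\newblock {\em International Journal of Algebra and Computation}, 31, 2021.
\newblock Preprint arXiv:1906.05699.

\bibitem{VZ}
Albert Vucaj and Dmitriy Zhuk.
\newblock Submaximal clones over a three-element set up to minor-equivalence.
\newblock arXiv:2304.12807, 2023.

\bibitem{MS}
Sebastian Meyer and Florian Starke.
\newblock Finite simple groups in the primitive positive constructability poset.
\newblock arXiv:2409.06487, 2024.

\bibitem{HN}
Pavol Hell and Jaroslav Ne\v{s}et\v{r}il.
\newblock {\em Graphs and Homomorphisms}.
\newblock Oxford University Press, 2004.

\bibitem{Notes}
Manuel Bodirsky.
\newblock Graph homomorphisms and universal algebra.
\newblock Course notes, arXiv:2602.14243, 2026.

\bibitem{Datalog}
Manuel Bodirsky and Florian Starke.
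\newblock Symmetric linear arc monadic Datalog and gadget reductions.
\newblock arXiv:2407.04924, 2024.

\bibitem{BK}
Libor Barto and Marcin Kozik.
\newblock Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem.
\newblock {\em Logical Methods in Computer Science}, 8(1), 2012.

\end{thebibliography}

\end{document}
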